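\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pr}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{re}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\title[Automorphisms of a quasi-affine variety]
{A simple proof of Jelonek's theorem on automorphisms of a
quasi-affine variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14R10, 14J50}

\begin{document}

\begin{abstract}
By a theorem of Jelonek, a quasi-affine variety in characteristic
zero with infinitely many automorphisms is uniruled. We give a short
proof, in which the minimal model program is replaced by two
inequalities on a curve section.
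\end{abstract}

\maketitle

\section{Introduction.}

An automorphism of an open variety $X$ is in general only a
birational transformation of a completion of $X$, and the degrees of
these transformations may be unbounded, as they are for the affine
plane. This is the main obstacle to proving that $\Aut(X)$ is finite.
Iitaka overcame it for varieties of logarithmic general type (see
\cite[Chapter 11]{ii}). Jelonek \cite{jel} did so for non-uniruled
quasi-affine varieties. Our aim is a simple proof of his result:

\begin{theo}[Jelonek]\label{main}
Over an algebraically closed field of characteristic zero, every
quasi-affine variety with an infinite automorphism group is uniruled.
\end{theo}

The proof in \cite{jel} passes to a quasi-minimal model in the sense
of Prokhorov and Shramov \cite{p-s}, and so depends on the work of
Birkar, Cascini, Hacon and McKernan \cite{bchm}. There is a second
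route, presumably known to experts. A non-uniruled smooth projective
variety has a pseudo-effective canonical divisor by \cite{bdpp}.
Hence a non-uniruled smooth quasi-affine variety is of logarithmic
general type, and Iitaka's theorem applies. Here the work is done by
\cite{bdpp}, that is, by the duality between pseudo-effective
divisors and movable curves and by the Miyaoka--Mori criterion
\cite{m-m}, which is proved by reduction modulo $p$.

We use none of these results. We restrict an automorphism $f$ to a
curve section $C$ of a fixed completion $Y=X\cup D$. The degree of
$f^*(K_Y+D)$ on $C$ is bounded above, because logarithmic forms pull
back to logarithmic forms. If $X$ is not uniruled, the degree of
$f^*K_Y$ on $C$ is bounded below, because otherwise $f|_C$ could be
deformed with one point fixed. The difference of the two bounds is a
bound for $f^*D$, so $\Aut(X)$ acts linearly. The point is that we do
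not need the degree of $f^*K_Y$ to be non-negative. Any lower bound
depending only on $Y$ and the genus of $C$ will do, and a dimension
count gives one.

The two inequalities are classical, and we prove both. The upper
bound is Iitaka's logarithmic ramification formula
\cite[Chapter 11]{ii}, and the lower bound is the first, elementary
step of Mori's bend-and-break \cite{mori}. The final step, which uses
a linear algebraic group, follows the idea of
\cite[Proposition 6.1]{jel}. A related use of the ramification
formula, for endomorphisms of non-uniruled projective manifolds and
together with \cite{bdpp}, appears in \cite[Section 4]{akp}.

\section{Terminology.}

The field $\K$ is algebraically closed of characteristic zero.
Varieties are irreducible, and a rational curve is a curve birational
to $\PP^1$. A variety of dimension $n>0$ is uniruled if it is
rationally dominated by $W\times\PP^1$ for some variety $W$ of
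dimension $n-1$. This is a birational property.

Let $\K\subset\K'$ be an extension of algebraically closed fields.
Then $\Aut(X)\subset\Aut(X_{\K'})$. If $X_{\K'}$ is uniruled, then so
is $X$: a uniruling is defined over a finitely generated
$\K$-algebra, and we specialize it at a general $\K$-point. Hence
\emph{we may and do assume that $\K$ is uncountable}.

For a divisor $E$ on a smooth projective variety $Y$ we denote by
$L(E)$ the finite-dimensional space $H^0(Y,\OO_Y(E))\subset\K(Y)$. A
dominant rational map $f:Y\dashrightarrow Y$ is regular on an open
set $U_f$ whose complement has codimension at least two, and $f^*E$
denotes the closure of the pullback of $E$ to $U_f$. For a morphism
$u:C\to Y$ from a smooth projective curve we put
$\deg u^*E=\deg u^*\OO_Y(E)$.

We shall use the following standard facts.

\medskip
(A) A smooth quasi-projective variety is the complement of a simple
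normal crossing divisor in a smooth projective variety \cite{hir}.

\smallskip
(B) If a quasi-projective variety is not uniruled, then each of its
non-empty open subsets contains a point which lies on no rational
curve (\cite[IV.1.3]{kol}, \cite[Section 4.1]{deb}). This holds
because $\K$ is uncountable and rational curves form countably many
families.

\smallskip
(C) If $u:C\to Y$ is a morphism from a smooth projective curve of
genus $g$ to a smooth projective variety of dimension $n$, then
$$\dim_{[u]}\Hom(C,Y)\ \ge\ \chi(u^*T_Y)=-\deg u^*K_Y+n(1-g)$$
(\cite[II.1.2]{kol}, \cite[Theorem 2.6]{deb}).

\smallskip
(D) An infinite linear algebraic group contains a closed subgroup
isomorphic to $\mathbb G_a$ or $\mathbb G_m$. One finds it in a Borel
subgroup (see \cite[Chapter 6]{spr}).

\section{Two inequalities on a curve.}

In this section $Y$ is a smooth projective variety of dimension
$n>0$. We start with Mori's lemma (compare
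\cite[Proposition 3.1]{deb}).

\begin{lem}\label{lower}
Let $C$ be a smooth projective curve of genus $g$ and let $u:C\to Y$
be a morphism. Assume that for some $c\in C$ the point $y=u(c)$ lies
on no rational curve of $Y$. Then
$$\deg u^*K_Y\ge -ng.$$
\end{lem}

\begin{proof}
Suppose not. The condition $v(c)=y$ on $v\in\Hom(C,Y)$ is locally
given by $n$ equations, so by (C) it defines a set of dimension at
least $-\deg u^*K_Y-ng>0$. Hence there is a non-constant family of
morphisms $u_t:C\to Y$ with $u_t(c)=y$, parametrized by a smooth
curve $T$. Let $\overline T$ be the smooth completion of $T$ and
consider the rational map
$$e:C\times\overline T\dashrightarrow Y,\qquad e(x,t)=u_t(x).$$

Assume first that $e$ is regular at every point of
$\{c\}\times\overline T$. Then it maps this curve to $y$. Since
$\overline T$ is complete, for all $x$ in a neighborhood of $c$ it
maps $\{x\}\times\overline T$ into an affine neighborhood of $y$, and
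hence to a point. Thus $u_t$ does not depend on $t$, which is false.

So $e$ is not regular at some point $p\in\{c\}\times\overline T$.
Make $e$ regular by blowing up points of the surface. The fiber $F$
over $p$ is a connected union of copies of $\PP^1$. Its image in $Y$
is not a point, since otherwise $e$ would be regular at $p$. Hence
this image is a union of rational curves. It contains $y$, because
$F$ meets the strict transform of $\{c\}\times\overline T$. This is a
contradiction.
\end{proof}

The second inequality comes from the logarithmic ramification
formula.

\begin{lem}\label{upper}
Let $D$ be a reduced simple normal crossing divisor on $Y$, let
$X=Y\setminus D$ and let $f\in\Aut(X)$. Let $C\subset U_f$ be a
smooth projective curve which meets $X$, and put $u=f|_C$. Then
$$\deg u^*(K_Y+D)\le (K_Y+D)\cdot C.$$
\end{lem}

\begin{proof}
The pullback of $n$-forms is an isomorphism over $X$. We claim that
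it extends to a homomorphism of line bundles on $U_f$,
\begin{equation}\label{log}
f^*\big(\Omega^n_Y(D)\big)\longrightarrow\Omega^n_Y(D).
\end{equation}
It suffices to check this at the generic point of each component $E$
of $D$. Take $p\in E\cap U_f$ and local coordinates $z_1,\dots,z_n$
at $f(p)$ in which $D$ is given by $z_1\cdots z_k=0$, where $k\ge0$.
Near $f(p)$ the bundle $\Omega^n_Y(D)$ is generated by
$$\theta=\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_k}{z_k}
\wedge dz_{k+1}\wedge\dots\wedge dz_n.$$
Let $t$ be a uniformizer of the discrete valuation ring $\OO_{Y,E}$
and write $z_i\circ f=t^{a_i}w_i$, where $w_i$ is a unit. Then
$f^*(dz_i/z_i)=a_i\,dt/t+dw_i/w_i$. Since $dt\wedge dt=0$, the form
$f^*\theta$ has at most a simple pole along $E$. This proves the
claim.

As $C$ meets $X$, the restriction of \eqref{log} to $C$ is a non-zero
homomorphism of line bundles. It remains to compare their degrees.
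\end{proof}

\section{Main Result.}

We first bound the poles of all automorphisms at once.

\begin{pr}\label{bound}
Let $Y$ be a non-uniruled smooth projective variety of dimension
$n>0$, let $D$ be a reduced simple normal crossing divisor on $Y$ and
let $X=Y\setminus D$. Then there is an integer $N\ge0$ such that
$f^*D\le ND$ for every $f\in\Aut(X)$.
\end{pr}

\begin{proof}
Fix a projective embedding of $Y$ with hyperplane class $H$. By
Bertini's theorem, a general linear subspace $\Lambda$ of codimension
$n-1$ cuts $Y$ transversally in a smooth irreducible curve (which is
$Y$ itself if $n=1$). By adjunction, all such curves have the same
genus $g$. Put
$$N=(K_Y+D)\cdot H^{n-1}+ng.$$

Let $f\in\Aut(X)$. For general $\Lambda$ the curve $Y\cap\Lambda$
lies in $U_f$, since $Y\setminus U_f$ has codimension at least two.
These curves sweep out a non-empty open subset $W$ of $Y$, because
the incidence variety $\{(x,\Lambda):x\in Y\cap\Lambda\}$ is a
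Grassmann bundle over $Y$. By (B), the open set $f(W\cap X)$ contains
a point which lies on no rational curve. Write it as $f(x)$ with
$x\in W\cap X$, and let $C\subset U_f$ be one of our curves through
$x$. Lemmas \ref{lower} and \ref{upper} both apply to $u=f|_C$, and
give
$$f^*D\cdot H^{n-1}=\deg u^*D=\deg u^*(K_Y+D)-\deg u^*K_Y\le N.$$
The divisor $f^*D$ is effective, and it is supported on $D$ because
$f(X)=X$. Each component of $D$ has degree at least one. Hence
$N\ge0$ and all coefficients of $f^*D$ are at most $N$.
\end{proof}

We obtain the theorem in a slightly more general form.

\begin{theo}\label{general}
Let $X$ be a quasi-projective variety whose function field is
generated by regular functions on $X$. If $X$ has infinitely many
automorphisms, then it is uniruled.
\end{theo}

\begin{proof}
Clearly $\dim X>0$. Suppose that $X$ is not uniruled. Automorphisms
preserve the smooth locus and are determined by their restrictions to
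it, so we may assume that $X$ is smooth. Write $X=Y\setminus D$ as in
(A) and take $N$ from Proposition \ref{bound}.

Choose regular functions $\phi_1,\dots,\phi_s$ which generate
$\K(X)$. They lie in $L(mD)$ for some $m>0$. For every $f\in\Aut(X)$
we have
$$\phi_i\circ f\in L(mf^*D)\subset L(mND).$$
Hence all the functions $\phi_i\circ f$ together span a
finite-dimensional $\Aut(X)$-invariant space of regular functions.
Let $\psi_1,\dots,\psi_r$ be a basis of this space, put
$\psi=(\psi_1,\dots,\psi_r):X\to\K^r$, and let $X'$ be the closure of
$\psi(X)$. Then $\psi:X\to X'$ is birational, and $X'$ spans $\K^r$.

For each $f\in\Aut(X)$ there is a matrix $A_f\in GL_r(\K)$ with
$\psi\circ f=A_f\circ\psi$. It preserves $X'$, and it determines $f$
because $\psi$ is birational. So the linear algebraic group
$$G=\{A\in GL_r(\K): A(X')=X'\}$$
is infinite. By (D) it contains a subgroup $\Gamma$ isomorphic to
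$\mathbb G_a$ or $\mathbb G_m$. Since $X'$ spans $\K^r$, the points
of $X'$ not fixed by $\Gamma$ form a non-empty open set. The orbit of
each of them is a rational curve. By (B) the variety $X'$ is
uniruled, and hence so is $X$, a contradiction.
\end{proof}

\begin{cor}
Theorem \ref{main} holds.
\end{cor}

\begin{proof}
If $X$ is open in a closed subvariety of an affine space, then the
coordinate functions are regular on $X$ and generate $\K(X)$.
\end{proof}

\begin{re}
Theorem \ref{general} also gives \cite[Theorem 6.2]{jel}, on
varieties with a good cover. Such a variety $X$ is birational to a
smooth projective variety $Y$ with a big reduced divisor $D$ such
that $\Aut(X)\subset\Aut(Y\setminus D)$. As $D$ is big, some $L(mD)$
generates $\K(Y)$, so Theorem \ref{general} applies to
$Y\setminus D$.
\end{re}

\begin{re}
The characteristic was used only in (A). Thus Theorem \ref{general}
holds in any characteristic, provided that the smooth locus of $X$
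has a completion as in (A). The uniruling is then not required to be
separable.
\end{re}

\end{document}
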